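\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\pb}{\phi_{\mathcal B}}
\newcommand{\ps}{\phi_{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tight Bounds on Affine Fees for Market Intermediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Online platforms often let the seller name a price and keep an affine function of that price as a fee. Niazadeh, Yuan and Kleinberg showed that such a fee approximates the intermediary's optimal revenue when the buyer's virtual value is affine, with a factor that grows without bound with its slope. We determine the exact worst-case factor of the best affine fee, over regular sellers, for every buyer with affine virtual value. It is always below $2.8$. For the uniform buyer it is $1+\sqrt2$, where the previous bound was $3$. We then characterize all regular buyers for which the factor is finite: the hazard rate must satisfy one of three simple tail conditions. The half-normal distribution satisfies none of them, which refutes the conjecture that affine fees earn a constant fraction of the optimum for all distributions. For regular distributions with values in $[0,1]$, we show that the worst-case factor is $\Theta(\log(1/\OPT))$.
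\end{abstract}

\section{Introduction}

On a marketplace such as eBay, it is the seller who names the price $P$. If a buyer accepts, the marketplace keeps a fee $w(P)$, typically a fixed charge plus a percentage. Loertscher and Niedermayer~\cite{LN07,LN12} showed that a well-chosen fee schedule earns as much as the intermediary's optimal mechanism. That schedule, however, is nonlinear in general. How much revenue does the intermediary give up by using an affine one?

Niazadeh, Yuan and Kleinberg~\cite{NYK} studied this question for worst-case sellers. Their main theorem concerns a buyer with affine virtual value $\pb(v)=\alpha v-\beta$, where $\alpha\ge1$. For this buyer the fee $w(P)=P-\pb(P)$ approximates the optimal revenue within
\[
\gamma(\alpha)=\alpha^{\alpha/(\alpha-1)},\qquad \gamma(1)=e.
\]
(The exponent is misprinted in their statement; see Remark~\ref{rem:exponent}.) This factor tends to infinity with $\alpha$. It equals $4$ for the uniform buyer, for which they also obtain $3$ against regular sellers by taking the better of two fees. They leave open a conjecture, which they attribute to~\cite{LN07}, that affine fees earn a good fraction of the optimum even when both distributions are worst-case.

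Our first result is the exact factor for every buyer with affine virtual value. For $\alpha>1$ and regular sellers it is an explicit number $\rho(\alpha)<\gamma(\alpha)$. It stays below $2.8$, tends to $1$ as $\alpha\to\infty$, and equals $1+\sqrt2$ for the uniform buyer. The fee that achieves it depends on the seller's distribution through a single number. For $0<\alpha\le1$, and for every $\alpha$ if the seller may be irregular, we show that no affine fee improves on $\gamma(\alpha)$, even with full knowledge of both distributions.

Our second result removes the assumption on the buyer. Affine fees give a constant approximation against all regular sellers if and only if the buyer's hazard rate $h(v)$ is $O(1/(\bar v-v))$ on a bounded support $[0,\bar v]$, or is $\Theta(1)$ or $O(1/v)$ on an unbounded one. The conjecture is therefore false, already for a half-normal buyer. Our third result measures the failure: the worst-case gap for regular distributions is logarithmic in $\bar v/\OPT$.

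The proofs view an affine fee as a price offered to the seller that depends affinely on the buyer's virtual value. For $\rho(\alpha)$, we bound the optimum by a boundary term plus an integral, and find one fee that recovers the same share of both. The matching lower bounds come from regular sellers whose cost is concentrated near many widely separated points.

\subsection{Related Work}

Myerson and Satterthwaite~\cite{MS83} found the optimal mechanism for a broker. Loertscher and Niedermayer~\cite{LN07,LN12} implemented it by a fee, and showed that this fee is affine for all buyers exactly when the seller's virtual cost is affine. The closest work to ours is~\cite{NYK}, which also gives an $e^2$-approximation when both $v$ and $v-c$ have a monotone hazard rate (MHR). Hartline's survey~\cite{H26} describes this line of work. Wang and Wright~\cite{WW17} justify affine fees under generalized Pareto demand as a form of price discrimination.

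The constant $\gamma$ also appears in the work of Bergemann, Heumann and Morris, for nonlinear pricing when $\alpha>1$~\cite{BHM23} and for procurement when $\alpha<1$~\cite{BHM25}. They show that it is the best prior-free guarantee against the full-information benchmark. On their hard distributions the linear rule is itself optimal in the limit, so those distributions do not separate affine fees from the Bayesian optimum.

Rogerson~\cite{R03} and Alon et al.~\cite{ADLT} compare simple and optimal contracts under private costs. Instances with many separated scales are a standard way to defeat linear contracts~\cite{DRT}; here the scales must also fit inside a regular distribution. Our bound~\eqref{eq:optbound} on the optimum is in the spirit of the reversed Hardy inequality for monotone functions~\cite{Ren86}.

\section{Preliminaries}

\subsection{Setting and notation}

The buyer's value $v$ has CDF $F$, finite mean, and a density $f$ that is positive and continuous on $(0,\bar v)$, where $\bar v\le\infty$. The seller's cost $c\ge0$ is independent of $v$, with CDF $G$ and density $g$. We write
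\[
h(v)=\frac{f(v)}{1-F(v)},\qquad \pb(v)=v-\frac1{h(v)},\qquad \ps(c)=c+\frac{G(c)}{g(c)}.
\]
The buyer is \emph{regular} throughout, meaning that $\pb$ is non-decreasing. The seller is \emph{regular} if $G$ is supported on an interval on which $\ps$ is non-decreasing.

Given a fee schedule $w$, the seller posts a price $P\ge0$ that maximizes her expected profit. If $v\ge P$, the buyer pays $P$ and the intermediary keeps $w(P)$. Let $\Rev(w)$ be the intermediary's expected revenue. Let $\OPT$ be the largest expected revenue of a Bayesian incentive compatible, interim individually rational mechanism; we consider only instances with $\OPT>0$. The \emph{revenue gaps} are
\[
RG_{F,G}=\frac{\OPT}{\sup_{w\text{ affine}}\Rev(w)},\qquad RG_F=\sup_{G\text{ regular}}RG_{F,G}.
\]
As in~\cite{NYK}, the coefficients of an affine fee may have either sign. Both revenues scale linearly with $G$, so in examples we leave $G$ unnormalized.

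Let $u=\pb(v)$, so that
\begin{equation}\label{eq:myerson}
P(1-F(P))=\E[u\,\ind\{v\ge P\}]\qquad(P\ge0).
\end{equation}
Define $q(x)=\Pr[u\ge x]$ and $\Pi(x)=\E[(u-x)^+]$, and for $0\le x<\bar v$ let $\mu(x)=\Pi(x)/q(x)$. By~\eqref{eq:myerson}, $\Pi(x)$ is the profit of a monopolist with cost $x$. If $P(x)$ is the least solution of $\pb(P)=x$, then $\mu(x)=P(x)-x=1/h(P(x))$ is her markup. Hence $\mu$ is left-continuous, and is bounded away from $0$ and $\infty$ on compact subsets of $[0,\bar v)$. Moreover, $\mu(x)\le1/h(v)\le\mu(x+)$ whenever $\pb(v)=x$. Both $\Pi(x)$ and $xq(x)$ tend to $0$ as $x\to\bar v$. Finally, $\Pi$ is convex with $\Pi'=-q$ almost everywhere, so
\begin{equation}\label{eq:exp}
\Pi(x')=\Pi(x)\exp\Big(-\int_x^{x'}\frac{dt}{\mu(t)}\Big).
\end{equation}

\subsection{Buyers with affine virtual value}\label{sec:gp}

Suppose $\pb(v)=\alpha v-\beta$ with $\alpha,\beta>0$. The distribution is then heavy-tailed Pareto if $\alpha<1$, exponential if $\alpha=1$, and a power distribution on a bounded interval if $\alpha>1$. In each case
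\[
\mu(x)=\frac{\beta-(\alpha-1)x}{\alpha},
\]
and we extend $\mu$ to all real $x$ by this formula. By~\eqref{eq:exp}, $\Pi$ is proportional to $\mu^{\alpha/(\alpha-1)}$ on $[0,\bar v)$, or to $e^{-x/\beta}$ if $\alpha=1$.

For $\alpha>1$, put $a=1/(\alpha-1)$, and for $k>0$ define
\[
A(k)=\frac{(a+1)(k-1)}{k^{a+1}},\qquad B(k)=\Big(1+\frac ka\Big)^{-a}.
\]
The function $B$ is decreasing. The function $A$ increases on $(0,\alpha]$ and decreases afterwards, with $A(1)=0$ and $A(\alpha)=\alpha^{-a}>B(\alpha)$. So $A(k)=B(k)$ has a unique solution $k^*\in(1,\alpha)$. We set
\[
\rho(\alpha)=\frac1{A(k^*)}=\Big(1+\frac{k^*}a\Big)^a.
\]

\section{Background results}

Let $W(x)=\max_s(x-s)G(s)$ be the profit from buying from the seller at the best posted price, when the item is worth $x$. The following is the theorem of Myerson and Satterthwaite, with Myerson's ironing if the seller is irregular.

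\begin{lemma}[\cite{M81,MS83}]\label{lem:opt}
$\OPT=\E[W(u)]\le\E[\Pi(c)]$. If the seller is regular, then $W(x)=\E[(x-\ps(c))^+]$, and so $\OPT=\E[\Pi(\ps(c))]$.
\end{lemma}

Next we restate the equilibrium characterization of~\cite{LN07} in terms of $u$.

\begin{lemma}\label{lem:rev}
Let $w(P)=(1-k)P+b$. If $k\le0$ then $\Rev(w)\le0$. If $k>0$ then, almost surely, trade occurs exactly when $c\le u-w(u)$, and
\[
\Rev(w)=\E\big[w(u)\,\ind\{c\le u-w(u)\}\big]=\E\big[w(u)\,G(u-w(u))\big].
\]
\end{lemma}
\begin{proof}
The seller maximizes $(kP-b-c)(1-F(P))$. If $k\le0$, a seller who can make a positive profit has $b<0$ and posts $P=0$, which yields a negative fee. If $k>0$, by~\eqref{eq:myerson} she maximizes $\E[(ku-b-c)\ind\{v\ge P\}]$. She therefore sells to the buyers with $ku-b>c$, up to ties of probability zero. Since $w$ is affine, \eqref{eq:myerson} also gives $w(P)(1-F(P))=\E[w(u)\ind\{v\ge P\}]$. \qed
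\end{proof}

From now on we consider only fees with $k>0$. We call $w(u)G(u-w(u))$ the \emph{gain} at $u$; it is at most $W(u)$.

\begin{lemma}[cf.\ \cite{NYK,BHM23,BHM25}]\label{lem:gamma}
Let $\pb(v)=\alpha v-\beta$. For all $\lambda>0$ and $c\ge0$,
\[
\E\big[\lambda\mu(u)\,\ind\{u-\lambda\mu(u)\ge c\}\big]\le\Pi(c)/\gamma(\alpha),
\]
with equality for $\lambda=\alpha$. Hence the fee $\alpha\mu(P)=P-\pb(P)$ is a $\gamma(\alpha)$-approximation for every seller.
\end{lemma}
\begin{proof}
Let $k=1+\lambda(\alpha-1)/\alpha$. If $k\le0$ or $c\ge\bar v$, the event is empty. Otherwise it is $\{u\ge x\}$, where $x-\lambda\mu(x)=c$, and then $\mu(c)=k\mu(x)$. Since $\mu$ is affine,
\begin{equation}\label{eq:mumean}
\E[\mu(u)\ind\{u\ge x\}]=\mu(x)q(x)-\tfrac{\alpha-1}{\alpha}\Pi(x)=\Pi(x)/\alpha.
\end{equation}
So the expectation equals $\frac\lambda\alpha k^{-\alpha/(\alpha-1)}\Pi(c)$, or $\lambda e^{-\lambda}\Pi(c)$ if $\alpha=1$. It is maximized at $\lambda=\alpha$, where $k=\alpha$. \qed
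\end{proof}

\begin{remark}\label{rem:exponent}
The main theorem of~\cite{NYK} states the revenue factor as $\alpha^{1/(\alpha-1)}$. The correct factor for their fee is $\gamma(\alpha)$, which agrees with the factor $4$ they report for the uniform buyer. Indeed, with a uniform buyer and a cost near $0$, the fee $1-P$ earns about $1/16$, while $\OPT$ is about $1/4$. Corollary~\ref{cor:rho} and Theorem~\ref{thm:tight} show that for $\alpha>1$ no affine fee guarantees the printed factor.
\end{remark}

\section{Main results}

We first settle the case of affine virtual values.
\begin{quote}
\textbf{Main Result 1}~\emph{If $\pb(v)=\alpha v-\beta$, then $RG_F=\rho(\alpha)$ for $\alpha>1$ and $RG_F=\gamma(\alpha)$ for $\alpha\le1$. In both cases $RG_F<2.8$. If irregular sellers are allowed, the worst-case gap is $\gamma(\alpha)$ for every $\alpha$.}
\end{quote}
For other buyers, only the upper tail decides whether the gap is finite.
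\begin{quote}
\textbf{Main Result 2}~\emph{A regular buyer has $RG_F<\infty$ if and only if one of the following holds as $v\to\bar v$:}

(C1) \emph{$\bar v<\infty$ and $h(v)=O(1/(\bar v-v))$;}

(C2) \emph{$\bar v=\infty$ and $h(v)=\Theta(1)$;}

(C3) \emph{$\bar v=\infty$ and $h(v)=O(1/v)$.}
\end{quote}
Finally, we determine how fast the gap can grow.
\begin{quote}
\textbf{Main Result 3}~\emph{For $\bar v<\infty$ and $H=\bar v/\OPT$, the gap is at most $2\ln(2H)$. There are regular pairs with $H\to\infty$ and gap $\Omega(\ln H)$.}
\end{quote}
This section proves the upper bounds that do not already follow from Lemma~\ref{lem:gamma}. Section~\ref{sec:lower} gives the lower bounds.

When $\bar v<\infty$ and the seller is regular, we rescale so that $\bar v=1$. We let $c^*$ maximize $(1-s)G(s)$ and put $p^*=1-c^*$. The derivative of $(1-s)G(s)$ is $(1-\ps(s))g(s)$. So $\ps\le1$ on the part of the support below $c^*$, and $\ps\ge1$ on the part above it.

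\subsection{Approximations for affine virtual values}

Let $\alpha>1$ and $\bar v=1$, so that $1-F(v)=(1-v)^a$. Put $z=1-u$ and $y=1-c$. Then $\Pr[z\le t]=(t/\alpha)^a$ for $0\le t\le\alpha$. We multiply all revenues by $(a+1)\alpha^a$, which makes $\Pi(1-y)=y^{a+1}$ for $0\le y\le1$.

Any affine fee can be written as $w(P)=p_0+(k-1)(1-P)$. By Lemma~\ref{lem:rev}, trade occurs when $y\ge p_0+kz$. The revenue from a seller of type $y$ is therefore
\begin{equation}\label{eq:psi}
\psi(y)=t^a\big((a+1)p_0+a(k-1)t\big),\qquad t=\min\{\alpha,\,(y-p_0)^+/k\}.
\end{equation}
If $t>0$ then $p_0\le y-kt$. So for $y>0$,
\begin{equation}\label{eq:Gamma}
\frac{\psi(y)}{y^{a+1}}\le\Gamma(k,t/y),\qquad\text{where }\Gamma(k,\xi)=\xi^a\big(a+1-(k+a)\xi\big),
\end{equation}
with equality when $t<\alpha$. The maximum of $\Gamma(k,\cdot)$ is $B(k)$, attained at $\xi=a/(k+a)$.

\begin{theorem}\label{thm:upper}
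Let $\alpha>1$ and let the seller be regular. For $k\in(1,\alpha]$, the fee
\[
w(P)=p_0+(k-1)(1-P),\qquad p_0=\Big(1-\frac{ka}{k+a}\Big)p^*,
\]
earns at least $\min\{A(k),B(k)\}\cdot\OPT$. For $k=k^*$ it is a $\rho(\alpha)$-approximation.
\end{theorem}
\begin{proof}
For $c<c^*$ in the support we have $0\le1-\ps(c)\le1-c$. Lemma~\ref{lem:opt} and integration by parts give
\begin{align}
\OPT=\int_0^{c^*}(1-\ps(c))^{a+1}dG(c)&\le\int_0^{c^*}(1-c)^a\,d\big[(1-c)G(c)\big]\nonumber\\
&=(p^*)^{a+1}G(c^*)+a\int_0^{c^*}(1-c)^aG(c)\,dc.\label{eq:optbound}
\end{align}
Since $ka\le a+1<k+a$, we have $p_0>0$. Thus $\psi\ge0$, and $t<\alpha$ for all $y\le1$. Discarding the costs above $c^*$,
\begin{equation}\label{eq:revbound}
\Rev(w)\ge\int_0^{c^*}\psi(1-c)\,dG(c)=\psi(p^*)G(c^*)+\int_0^{c^*}\psi'(1-c)G(c)\,dc.
\end{equation}
We compare~\eqref{eq:revbound} with~\eqref{eq:optbound} term by term. At $y=p^*$, the choice of $p_0$ gives $t/y=a/(k+a)$. Hence $\psi(p^*)=B(k)(p^*)^{a+1}$.

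For $y\ge p^*$ put $r=p_0/t$. Then $y=(r+k)t$, so $r+k\le(k+a)/a$. Differentiating~\eqref{eq:psi},
\[
\frac{\psi'(y)}{y^a}=\frac{a(a+1)}{k}\cdot\frac{r+k-1}{(r+k)^a}.
\]
The derivative of the right side in $r$ has the sign of $1-(a-1)(r+k-1)$. This is positive whenever $0<r+k-1\le k/a$, because $(a-1)k/a\le(a^2-1)/a^2<1$ for $a>1$. So the right side is at least its value at $r=0$, which is $aA(k)$. Thus $\psi'(y)\ge A(k)\,ay^a$, and the theorem follows. \qed
\end{proof}

\begin{corollary}[Uniform distribution]
If $F$ is uniform on $[0,1]$, the fee $w(P)=(\sqrt2-1)(2-c^*-P)$ is a $(1+\sqrt2)$-approximation for every regular seller.
\end{corollary}
\begin{proof}
Here $a=1$, $A(k)=2(k-1)/k^2$ and $B(k)=1/(k+1)$, so $k^*=\sqrt2$. \qed
\end{proof}

\begin{corollary}\label{cor:rho}
For $\alpha>1$ we have $\alpha^{1/(\alpha-1)}<\rho(\alpha)<\min\{\gamma(\alpha),2.8\}$, and $\rho(\alpha)\to1$ as $\alpha\to\infty$. For $\alpha\le1$ we have $\gamma(\alpha)\le e$.
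\end{corollary}
\begin{proof}
Since $k^*<\alpha$,
\[
\alpha^a=\frac1{A(\alpha)}<\rho(\alpha)<\frac1{B(\alpha)}=\alpha^a\Big(1+\frac1{a(a+1)}\Big)^a\le\alpha^ae^{1/(a+1)}<\alpha^{a+1}=\gamma(\alpha).
\]
Also $1/B(\alpha)=(1+1/a+1/a^2)^a\to1$ as $a\to0$.

For the numerical bound, note that $1/\rho(\alpha)\ge\min\{A(k),B(k)\}$ for every $k$. Take $k=1+x$, where $x=0.78\tau$ and $\tau=1/(a+1)$. Then $1/A(k)\le e^{0.78}/0.78<2.8$. Using $1/a\ge\tau+\tau^2+\tau^3$ and $1/k\ge1-x+x^2-x^3$, we get
\[
1.06/a+1.06/k-k\ge0.06-0.547\tau+1.7\tau^2>0.
\]
So $k^2<1.06(1+k/a)$. Since $\ln(1+s)\le s/\sqrt{1+s}$ for $s\ge0$,
\[
\ln(1/B(k))\le k/\sqrt{1+k/a}<\sqrt{1.06}<\ln2.8.
\]
The last claim follows from $\alpha\ln\alpha\ge\alpha-1$. \qed
\end{proof}

The bound $2.8$ is nearly attained: numerically, $\rho(1.1)\approx2.758$.

\subsection{Approximations for general buyers}

Let $x=\pb(v)$. The relations $v=x+1/h(v)$ and $\mu(x)\le1/h(v)\le\mu(x+)$, together with the bounds on $\mu$ on compact sets, turn the tail conditions into conditions on $\mu$. Each is equivalent to the following, for some $\delta,\Delta>0$ and all $x\in[0,\bar v)$:
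\begin{equation}\label{eq:conditions}
\begin{aligned}
&\text{(C1)}\quad\bar v<\infty\text{ and }\mu(x)\ge\delta(\bar v-x);\\
&\text{(C2)}\quad\bar v=\infty\text{ and }\delta\le\mu(x)\le\Delta;\\
&\text{(C3)}\quad\bar v=\infty\text{ and }\mu(x)\ge\delta(1+x).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:suff}
Under (C1), (C2) and (C3), the gap $RG_F$ is at most $4^{1/\delta}/2$, $e\Delta/\delta$ and $2^{1+1/\delta}$, respectively.
\end{theorem}
\begin{proof}
Under (C2), use the constant fee $\delta$. By Lemma~\ref{lem:rev} and~\eqref{eq:exp}, its revenue from cost $c$ is
\[
\delta q(c+\delta)\ge\tfrac\delta\Delta\Pi(c+\delta)\ge\tfrac{\delta}{e\Delta}\Pi(c).
\]
Under (C3), use $w(P)=(P+1)/2$. Its revenue from cost $c$ is
\[
\E\big[\tfrac{u+1}2\ind\{u\ge2c+1\}\big]\ge\tfrac12\Pi(2c+1)\ge2^{-1-1/\delta}\Pi(c).
\]
In both cases we conclude from $\OPT\le\E[\Pi(c)]$.

Under (C1), let $\bar v=1$ and use $w(P)=p^*/2+1-P$. With $z=1-u>0$ and $p=p^*/2+2z$, the gain at $u$ is $(p^*/2+z)G(1-p)$. We claim that it is at least $W(1-4z)/2$. If $p\le p^*$, the gain is at least $p^*G(c^*)/2=W(1)/2$, which suffices. If $p>p^*$, then $p<4z$. Since $(1-s)G(s)$ is non-decreasing for $s\le c^*$, the gain is at least
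\[
\tfrac12\,pG(1-p)\ge\tfrac12W(1-p)\ge\tfrac12W(1-4z).
\]
This proves the claim. By Lemma~\ref{lem:opt} and~\eqref{eq:exp},
\[
\Rev(w)\ge\tfrac12\E\big[(1-4z-\ps(c))^+\big]=2\,\E\Big[\Pi\Big(\frac{3+\ps(c)}4\Big)\Big]\ge2\cdot4^{-1/\delta}\,\OPT.\quad\qed
\]
\end{proof}

The theorem covers, for example, beta distributions with both parameters at least $1$ and gamma distributions with shape at least $1$. Without a tail condition we have the following bound.

\begin{theorem}\label{thm:logupper}
If $\bar v<\infty$ and $H=\bar v/\OPT$, then $RG_{F,G}\le2\ln(2H)$ for every seller. Constant fees suffice.
\end{theorem}
\begin{proof}
The constant fee $t$ earns $t\Pr[u-c\ge t]$. Let $R$ be the supremum over $t>0$. Splitting the integral at $\OPT/2$,
\[
\OPT\le\E[(u-c)^+]=\int_0^{\bar v}\Pr[u-c\ge t]\,dt\le\OPT/2+R\ln(2H).\quad\qed
\]
\end{proof}

\section{Inapproximability results}\label{sec:lower}

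All the bounds in this section hold against an intermediary who knows both distributions.

\subsection{Inapproximability for affine virtual values}

\begin{theorem}\label{thm:tight}
Let $\pb(v)=\alpha v-\beta$.
\begin{enumerate}
\item[(a)] If $\alpha>1$, then $RG_F\ge\rho(\alpha)$, and the supremum of $RG_{F,G}$ over all sellers is at least $\gamma(\alpha)$.
\item[(b)] If $\alpha\le1$, then $RG_F\ge\gamma(\alpha)$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:power} and~\ref{app:pareto}. For (a), the regular seller's cost is concentrated near $n+1$ points that approach $\bar v$ geometrically. A fee with parameter $k$ earns at most about a share $B(k)$ at the last point and $A(k)$ at the others. We weight the points so that $k^*$ is the best choice.

The theorem also shows that Theorem~\ref{thm:upper} must use some information about $G$. Suppose one affine fee is an $r$-approximation for all regular sellers. Taking narrow uniform sellers, it earns at least $\Pi(c)/r$ from each cost $c$. It is then an $r$-approximation for all sellers, so $r\ge\gamma(\alpha)$.

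\subsection{Inapproximability for general buyers}

\begin{theorem}\label{thm:nec}
If a regular buyer satisfies none of (C1), (C2), (C3), then $RG_F=\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:nec}. It finds arbitrarily many costs, each of which calls for a fee of a particular size, such that no line passes near three of these sizes.

\begin{corollary}
$RG_F=\infty$ for the half-normal distribution, for Weibull distributions with shape greater than $1$, and for $F(v)=1-e^{-v/(1-v)}$ on $[0,1]$.
\end{corollary}
\begin{proof}
These distributions are MHR, hence regular. The first two have unbounded support and $h(v)\to\infty$. The third has $h(v)=(1-v)^{-2}$. \qed
\end{proof}

In particular, the MHR assumption on $v-c$ in the $e^2$-approximation of~\cite{NYK} cannot be replaced by regularity of the seller. We now give explicit instances that match Theorem~\ref{thm:logupper}.

\begin{theorem}\label{thm:loglower}
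There are regular buyers and sellers with $H=\bar v/\OPT\to\infty$ and $RG_{F,G}=\Omega(\ln H)$.
\end{theorem}
\begin{proof}
Let $n\ge4$, $\eta=e^{-n}$ and $\bar c=2+1/(4n)$. Put $G(s)=16s^2$ on $[0,1/2]$ and $G(s)=(1-s)^{-2}$ on $[1/2,1-\eta]$. On $[1-\eta,\bar c]$, let $1/G$ be linear, ending at $G(\bar c)=n^3\eta^{-2}$. On these three pieces the virtual cost is $3s/2$, then $(1+s)/2$, then a constant greater than $\bar c$. So the seller is regular. Also $G(1-p)\le p^{-2}$ for all $p\ge\eta$.

Give $u$ a positive density on an interval with right endpoint $2$, as follows. The density is $1/2$ on $[0,1-\eta]$. The interval $(1-\eta,2]$ has mass $2\eta^2$, half of it in $J=[2-1/(8n),2]$. The remaining mass is on negative numbers, placed so that $\E[u]=0$. To realize this law, let $U$ be its decreasing quantile function and let $V(t)=\frac1t\int_0^tU$. Then $V'=(U-V)/t<0$, $V(0+)=2$ and $V(1)=0$. For uniform $t$, the value $v=V(t)$ has virtual value $(tV)'=U(t)$. This is a regular buyer with $\bar v=2$.

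Write $z=1-u$. For $z\in[\eta,1]$ we have $W(u)\le1/(4z)$, with equality when $z\le1/4$. Since $W(2)=(1+\eta)\eta^{-2}$, the buyers with $u>1-\eta$ contribute at most $4$ to $\OPT$. Hence
\[
(n-\ln4)/8\le\OPT\le n/8+4.
\]

Consider a fee $w(u)=p_0+(k-1)z$. If $z\in[\eta,1]$ and $w(u)>0$, then $z+w(u)=p_0+kz\ge\max\{z,p_0\}$. Therefore
\[
\Rev(w)\le4+\frac12\int_\eta^1\frac{(p_0+(k-1)z)^+}{\max\{z,p_0\}^2}\,dz.
\]
Note that $\int_0^\infty p_0^+/\max\{z,p_0\}^2\,dz\le2$. The integral above is thus at most $3$ if $k-1\le1/n$, and at most $6$ if $0<k-1\le2p_0$. In both cases $\Rev(w)\le7$.

Otherwise $k-1>1/n$ and $p_0<(k-1)/2$. For $u\in J$ we then have $w(u)<-3/(8n)$ and $u-w(u)>\bar c$. These buyers cause a loss of at least $3n^2/8>\OPT$, so $\Rev(w)<0$.

The gap is therefore $\Omega(n)$. After dividing $G$ by $G(\bar c)$, we have $H=\Theta(n^2e^{2n})$. \qed
\end{proof}

\section{Conclusions and open questions}

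For buyers with affine virtual value, the cost of restricting to affine fees is now known exactly. For all other regular buyers, the tail of the hazard rate decides whether that cost is bounded. Our hard sellers are regular but far from typical, so the lower bounds leave room for affine fees to do well on common pairs of distributions. Two questions remain.
\begin{itemize}
\item What is the exact gap when $1-F$ and $G$ are both log-concave?
\item Do the same three tail conditions govern markets with several competing sellers?
\end{itemize}

\appendix

\section{Staircase sellers}\label{app:stair}

Let $0<c_1<\dots<c_n$, $0<G_1<\dots<G_n$ and $N\ge1$. The \emph{staircase seller} with these parameters has $G(c_i)=G_i$, with $1/G$ linear between consecutive points. On $[0,c_1]$ we set $G(s)=G_1(s/c_1)^N$, and $G$ is constant beyond $c_n$. Put $d_1=G_1c_1/N$, and $d_i=G_{i-1}(c_i-c_{i-1})$ for $i\ge2$.

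The virtual cost is $(1+1/N)s$ on $(0,c_1)$, and is the constant $c_i+d_i/(G_i-G_{i-1})$ on $(c_{i-1},c_i)$. So the seller is regular provided that
\begin{equation}\label{eq:regular}
\frac{c_1}N\le c_2-c_1,\qquad\frac{d_i}{G_i-G_{i-1}}\le c_{i+1}-c_i\quad(1<i<n).
\end{equation}
In that case
\begin{equation}\label{eq:di}
(c_i-s)G(s)\le d_i\qquad\text{for all }i\text{ and }s.
\end{equation}
For $i=1$ this follows from $(1-x)x^N\le1/N$. For $i\ge2$, the left side has derivative $(c_i-\ps(s))g(s)$, so it is maximized at $s=c_{i-1}$.

Fix $\eps\in(0,1/10]$. An interval $[c,c+T]\subset[0,\bar v)$ is a \emph{window} if
\[
\E[(u-c)\ind\{u>c+T\}]\le\eps\Pi(c)\qquad\text{and}\qquad T\le\eps(\bar v-c).
\]
Since $u-c\le2(u-c-T/2)$ for $u>c+T$, the first condition holds whenever
\begin{equation}\label{eq:window}
\Pi(c+T/2)\le\eps\Pi(c)/2.
\end{equation}
A window satisfies $(1-\eps)\Pi(c)\le Tq(c)$, so $\mu(c)\le2T$. The \emph{score} of a fee $w$ on the window is
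\[
\sigma(w)=\frac{\E\big[w(u)\,\ind\{c\le u\le c+T,\ 0<w(u)\le u-c+\eps\mu(c)\}\big]}{\Pi(c)}\le1+\eps.
\]
The window is \emph{active} for $w$ if it contains a point $u$ with $\eps\mu(c)<w(u)\le2T$. An inactive window has score at most $\eps$.

\begin{lemma}\label{lem:stair}
Suppose we are given a sequence of windows whose left endpoints tend to $\bar v$. For every $n\ge2$ there are $n$ disjoint windows in the sequence, with scores $\sigma_1,\dots,\sigma_n$, and a regular seller such that every affine fee satisfies
\[
\frac{\Rev(w)}{\OPT}\le\frac1n\sum_{i=1}^n\sigma_i(w)+10\eps.
\]
\end{lemma}
\begin{proof}
We pick windows $[c_i,c_i+T_i]$ one at a time, starting with $c_1>0$, and set $G_i=1/\Pi(c_i)$. Both $\Pi(x)$ and $xq(x)$ vanish as $x\to\bar v$, and $T_i\le\eps(\bar v-c_i)$. So we can take $c_{i+1}$ close enough to $\bar v$ that
\[
T_i\le2\eps(c_{i+1}-c_i),\qquad G_{i+1}\ge2G_i,\qquad d_{i+1}q(c_{i+1})\le\eps^2.
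\]
Take $N$ so large that $d_1\le\eps^2$ and $c_1/N\le c_2-c_1$. For $1<i<n$,
\[
\frac{d_i}{G_i-G_{i-1}}\le2d_i\Pi(c_i)\le2\eps^2\mu(c_i)\le4\eps^2T_i\le c_{i+1}-c_i.
\]
So the staircase seller is regular. Since $W(u)\ge(u-c_i)G_i$ on window $i$, we have $\OPT\ge(1-\eps)n$.

To bound $\Rev(w)$, we need only consider $u$ with $w(u)>0$. Write $s=u-w(u)$. For $u<c_1$ the gain is at most $d_1\le\eps^2$. For $u\in[c_i,c_{i+1})$, where $c_{n+1}=\bar v$, there are three cases.

\emph{Case 1: $s<c_i-\eps\mu(c_i)$.} By~\eqref{eq:di}, the gain $(u-s)G(s)$ is at most $d_i+d_i(u-c_i)/(\eps\mu(c_i))$. This contributes at most $d_iq(c_i)(1+1/\eps)\le2\eps$ in expectation.

\emph{Case 2: $s\ge c_i-\eps\mu(c_i)$ and $u>c_i+T_i$.} If $s<c_i$, the gain is at most $d_i+(u-c_i)G_i$. If $s\ge c_i$ and $i<n$, it is at most $d_{i+1}(u-s)/(c_{i+1}-s)\le(u-c_i)G_i$. The last bound is immediate for $i=n$. By the definition of a window, this case contributes at most $\eps^2+\eps\le2\eps$.

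\emph{Case 3: $s\ge c_i-\eps\mu(c_i)$ and $u\le c_i+T_i$.} By~\eqref{eq:di}, $G(s)\le G(c_i+T_i)\le G_i/(1-2\eps)$. This contributes at most $\sigma_i(w)/(1-2\eps)$.

In total, $\Rev(w)\le\sum_i\sigma_i(w)/(1-2\eps)+5\eps n$. Divide by $(1-\eps)n$, and use $\sigma_i\le1.1$ and $1/((1-2\eps)(1-\eps))\le1+4\eps$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}(a)}\label{app:power}

We use the normalization of~\eqref{eq:psi} and write $\rho=\rho(\alpha)$.

\paragraph{The weights.} Choose $\omega\in(0,1)$ with $\omega A'(k^*)+(1-\omega)B'(k^*)=0$. The ratio
\[
-\frac{A'(k)}{B'(k)}=(a+1)\Big(\frac{a+1}k-a\Big)\Big(\frac1k+\frac1a\Big)^{a+1}
\]
decreases on $(0,\alpha]$ and is negative afterwards. So $k^*$ maximizes $\omega A+(1-\omega)B$, that is,
\begin{equation}\label{eq:dual}
\omega A(k)+(1-\omega)B(k)\le1/\rho\qquad\text{for all }k>0.
\end{equation}

\paragraph{The seller.} Fix $n$, and let $K\to\infty$. Put $\omega_i=\omega/n$ for $i\le n$, and $\omega_{n+1}=1-\omega$. For $1\le i\le n+1$ let
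\[
y_i=K^{-i},\qquad c_i=1-y_i,\qquad G_i=\omega_iy_i^{-a-1},
\]
and set $y_{n+2}=0$. Take the staircase seller on these $n+1$ points with $N=K^2$. Since $d_i/(G_i-G_{i-1})=O(K^{-a}y_i)$, condition~\eqref{eq:regular} holds for large $K$. Offering the price $c_i$ when $z\in(y_{i+1},y_i]$ shows that
\begin{equation}\label{eq:optlow}
\OPT\ge\sum_iG_i(a+1)\int_{y_{i+1}}^{y_i}(y_i-z)\,az^{a-1}dz\longrightarrow\sum_i\omega_i=1.
\end{equation}

Let $m$ be the distribution of $y$ weighted by $y^{a+1}$, and let $\Phi(y)=\psi(y)/y^{a+1}$. Then $\Rev(w)=\int\Phi\,dm$, and $\Phi\le B(k)\le1$ by~\eqref{eq:Gamma}. With $D(y)=G(1-y)$,
\[
m((\ell,r])=\ell^{a+1}D(\ell)-r^{a+1}D(r)+(a+1)\int_\ell^ry^aD(y)\,dy.
\]
For $i\le n$ and fixed $\tau\in(0,1]$, the interpolation formula for $1/G$ gives $D(\tau y_i)/G_i\to1/\tau$. It also gives $D(\tau y_i)/G_i\le2/\tau$ for $2/K\le\tau\le1$. For fixed $\tau>1$ and every $i$, we have $D(\tau y_i)/G_i\to0$. This follows from~\eqref{eq:di} if $i\ge2$, and from $D(\tau y_1)\le G_1e^{-(\tau-1)K}$ if $i=1$.

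Define the blocks $I_i=(2y_{i+1},2y_i]$. The support of $m$ starts at $y_{n+1}$, and $(a+1)\int_0^1\tau^{a-1}d\tau=\alpha$. Dominated convergence now gives
\[
m(I_i)\to\alpha\omega_i\ \ (i\le n),\qquad m(I_{n+1})\to1-\omega,\qquad m((2y_1,1])\to0.
\]
It also gives $\limsup m(I_i\cap(0,\delta y_i])\le\alpha\omega_i\delta^a$ for $i\le n$ and $0<\delta<1$.

\paragraph{The revenue.} Take any sequence of fees $(k,p_0)$, one for each $K$. Pass to a subsequence on which $k\to\kappa\in[0,\infty]$ and $p_0/y_i\to\pi_i\in[-\infty,\infty]$ for every $i$. If $\kappa=\infty$, then $B(k)\to0$ and the revenue has upper limit at most $0$. So assume $\kappa<\infty$, and set $A(0)=-\infty$ and $B(0)=1$. Recall that
\[
\Phi(y)\le\Gamma(k,\xi),\qquad\xi=\min\{\alpha/y,\ (1-p_0/y)^+/k\}.
\]
We bound the upper limit of the contribution $\int_{I_i}\Phi\,dm$ of each block.
\begin{itemize}
\item Suppose $\pi_i=\pm\infty$. Eventually $\xi=0$ or $\xi\ge\alpha$ throughout $I_i$, so $\Phi\le0$ there. The block contributes at most $0$.
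\item Suppose $\pi_i=0$ and $i\le n$. On $[\delta y_i,2y_i]$ we have $\xi\to1/\kappa$ uniformly. So $\Gamma(k,\xi)$ tends uniformly to $A(\kappa)/\alpha$, also when $\kappa=0$. Letting $\delta\to0$, the block contributes at most $\omega_iA(\kappa)$.
\item At most one $\pi_i$ is finite and nonzero. If its index is at most $n$, its block contributes at most $\alpha/n$.
\item The last block always contributes at most $(1-\omega)B(\kappa)$.
\end{itemize}
If $\pi_n=0$, then $\pi_i=0$ for all $i\le n$. The total is then at most $\omega A(\kappa)+(1-\omega)B(\kappa)\le1/\rho$. If $\pi_n\ne0$, then $\pi_{n+1}=\pm\infty$. The total is then at most $\omega A(\kappa)^++\alpha/n\le1/\rho+\alpha/n$, again by~\eqref{eq:dual}. Together with~\eqref{eq:optlow}, letting $n\to\infty$ proves $RG_F\ge\rho$.

\paragraph{Irregular sellers.} Use only the first $n$ points, with $\omega_i=1/n$. Spread mass $G_i-G_{i-1}$ uniformly over $[c_i-y_i/K,c_i]$, where $G_0=0$. Then~\eqref{eq:optlow} still holds, but now $m(I_i)\to\omega_i$ instead of $\alpha\omega_i$. The first three bounds above give a total of at most $\max_kA(k)/\alpha+1/n=1/\gamma(\alpha)+1/n$. \qed

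\section{Proof of Theorem~\ref{thm:tight}(b)}\label{app:pareto}

Here $\bar v=\infty$, and $\mu$ is positive, affine and non-decreasing on $[0,\infty)$. Fix $\eps\le\min\{\alpha/2,1/10\}$. By Section~\ref{sec:gp}, the ratio $\Pi(c+\tau\mu(c))/\Pi(c)$ does not depend on $c$, and it tends to $0$ as $\tau\to\infty$. By~\eqref{eq:window}, there is a $\Lambda$ such that $[c,c+\Lambda\mu(c)]$ is a window for every $c\ge\beta$. Apply Lemma~\ref{lem:stair} to these windows.

Fix an affine fee $w$. The function $\lambda(u)=w(u)/\mu(u)$ is a ratio of affine functions, so it is monotone on $[0,\infty)$. Each active window contains a point where $0<\lambda\le2\Lambda$. Hence $0<\lambda\le2\Lambda$ on all windows strictly between the first and the last active one, and $\lambda$ varies by at most $2\Lambda$ over all of them together. So, with at most $2+2\Lambda/\eps$ exceptions, each window is either inactive or satisfies $\lambda_0\le\lambda\le\lambda_0+\eps$ throughout, for some $\lambda_0>0$.

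Consider a window of the second kind, and let $c'=c_i-\eps\mu(c_i)\ge0$. By~\eqref{eq:mumean} and Lemma~\ref{lem:gamma},
\begin{align*}
\sigma_i(w)\Pi(c_i)&\le\eps\,\E[\mu(u)\ind\{u\ge c_i\}]+\E\big[\lambda_0\mu(u)\ind\{u-\lambda_0\mu(u)\ge c'\}\big]\\
&\le\eps\Pi(c_i)/\alpha+\Pi(c')/\gamma(\alpha).
\end{align*}
Since $\mu(c')\ge\mu(c_i)/2$, equation~\eqref{eq:exp} gives $\Pi(c')\le e^{2\eps}\Pi(c_i)$. Therefore
\[
\frac{\Rev(w)}{\OPT}\le\frac{e^{2\eps}}{\gamma(\alpha)}+\frac\eps\alpha+10\eps+\frac{(1+\eps)(2+2\Lambda/\eps)}n.
\]
Let $n\to\infty$, and then $\eps\to0$. \qed

\section{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

Fix $\eps\in(0,1/10]$, and suppose that all three conditions in~\eqref{eq:conditions} fail.

\paragraph{Finding windows.} We claim that there are windows $[c_j,c_j+T_j]$, with $c_j\to\bar v$, of one of the following types:
\begin{enumerate}
\item[(1)] $\bar v<\infty$ and $T_j/(\bar v-c_j)\to0$;
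\item[(2)] $\bar v=\infty$ and $T_j\to0$;
\item[(3)] $\bar v=\infty$, $\mu(c_j)\to\infty$ and $T_j/c_j\to0$.
\end{enumerate}
Given $x$, put $c=x-2\mu(x)/\eps$ and $T=4\mu(x)/\eps$. Convexity gives $\Pi(c)\ge(x-c)q(x)=2\Pi(x)/\eps$, which is~\eqref{eq:window}. Applying this to a suitable sequence $x_j\to\bar v$, and discarding finitely many terms, covers three cases.
\begin{itemize}
\item If $\bar v<\infty$, the failure of (C1) gives $\mu(x_j)/(\bar v-x_j)\to0$. This yields type~(1).
\item If $\bar v=\infty$ and $\liminf\mu=0$, take $\mu(x_j)\to0$. This yields type~(2).
\item If $\bar v=\infty$ and $\mu(x)\to\infty$, the failure of (C3) gives $\mu(x_j)/x_j\to0$. This yields type~(3).
\end{itemize}
In the remaining case, $\bar v=\infty$ and $0<\liminf\mu<C$ for some finite $C$. Since (C2) fails, $\limsup\mu=\infty$. For $M\ge2C/\eps$, choose $x'\ge M^2$ with $\mu(x')\ge M$, and then $x>x'$ with $\mu(x)\le C$. Let $c=\sup\{t\le x:\mu(t)\ge M\}$, so that $c\ge x'$. By left-continuity $\mu(c)\ge M$, while $\mu<M$ on $(c,x]$.

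Put $T=2M\ln(2/\eps)$. If $c+T/2\le x$, then~\eqref{eq:exp} gives~\eqref{eq:window}. Otherwise,
\[
\Pi(c+T/2)\le\Pi(x)\le Cq(c)\le(C/M)\Pi(c),
\]
which again gives~\eqref{eq:window}. Letting $M\to\infty$ yields type~(3), and the claim is proved.

\paragraph{At most two windows are active.} Pass to a subsequence of disjoint increasing windows so sparse that, for all $i<j<l$, the conditions for the relevant type hold:
\begin{enumerate}
\item[(1)] $c_l-c_j-T_j\ge(\bar v-c_j)/2$ and $T_j<\eps\mu(c_i)(\bar v-c_j)/(4\bar v)$;
\item[(2)] $c_l\ge2(c_j+T_j)$ and $T_j<\eps\mu(c_i)/4$;
\item[(3)] $T_i<\eps\mu(c_j)/4$ and $T_l(c_j+T_j)/c_l<\eps\mu(c_j)/4$.
\end{enumerate}
This is possible because each inequality holds once its later index is large enough relative to its earlier one.

Suppose windows $i<j<l$ are all active for an affine fee $w$, at points $u_i<u_j<u_l$. Then
\[
w(u_j)=\theta w(u_i)+(1-\theta)w(u_l),\qquad\theta=\frac{u_l-u_j}{u_l-u_i}.
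\]
In type~(1) we have $\theta\ge(\bar v-c_j)/(2\bar v)$, and in type~(2) we have $\theta\ge1/2$. Either way, $w(u_j)>\theta\eps\mu(c_i)>2T_j$. In type~(3) we have $1-\theta\le u_j/u_l$, so
\[
w(u_j)\le2T_i+2T_l(c_j+T_j)/c_l<\eps\mu(c_j).
\]
Each conclusion contradicts $\eps\mu(c_j)<w(u_j)\le2T_j$.

So every affine fee has score at most $\eps$ on all but two windows. Lemma~\ref{lem:stair} now provides a regular seller for which every affine fee satisfies $\Rev(w)/\OPT\le2(1+\eps)/n+11\eps$. Since $n$ and $\eps$ are arbitrary, $RG_F=\infty$. \qed

\end{document}
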